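\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\BMO}{\mathrm{BMO}}

\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}

\title[Vector-valued $Tb$ theorem for Dini kernels]{Vector-valued non-homogeneous $Tb$ theorem for Dini kernels on separable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

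\begin{document}

\begin{abstract}
We prove a UMD-valued $Tb$ theorem for Dini kernels and upper doubling measures, with a bound that is quadratic in the UMD constant. The domain can be any separable metric space; if it is not geometrically doubling, the bound holds modulo a multiplication operator. The Dini condition, the exponent two and the multiplication operator are all unavoidable.
\end{abstract}

\maketitle

\section{Introduction}
Nazarov, Treil and Volberg \cite{NTV2} proved the $Tb$ theorem for Euclidean measures that satisfy only a growth bound, and suggested that the theory should carry over to abstract metric spaces. Their weak type and Cotlar inequalities \cite{NTV1} do hold in every separable metric space. The $Tb$ theorem was carried over by Hyt\"onen and Martikainen \cite{HM}, for upper doubling measures, under the additional hypothesis that the space is geometrically doubling. The recent local $Tb$ theorem of \cite{MMP} has this hypothesis too. Hyt\"onen \cite{Hy2} extended the Euclidean theorem to functions with values in a UMD space, and Martikainen \cite{Ma} obtained the common generalization of \cite{HM} and \cite{Hy2} for scalar kernels. His theorem is our starting point.

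These results concern H\"older continuous kernels. For a general modulus of continuity $\omega$, the best sufficient condition in the scalar $T1$ theorem was for a long time $\int_0^1\omega(t)(1+\log\frac1t)^{1/2}\frac{dt}{t}<\infty$; see \cite{Fi}, \cite{DYY}, and \cite{GH} for non-homogeneous Euclidean measures. In the UMD-valued versions the power of the logarithm depends on the type and cotype of the range \cite{AMV}. Li \cite{Li} has recently removed the logarithm for scalar functions and Lebesgue measure, by an argument based on Plancherel's theorem.

We show that the plain Dini condition suffices for all UMD spaces, all upper doubling measures and all accretive functions, and that geometric doubling is needed only to control a multiplication operator which the kernel does not see. As far as we know, the first assertion is new both for UMD-valued functions with Lebesgue measure and for scalar functions with non-doubling measures, and the second is new even for the scalar $T1$ theorem with H\"older kernels. Our bound is the square of the UMD constant times a factor independent of $p$ and of the range. By the examples of Lorist and van Neerven \cite{LvN} the square is optimal.

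In place of random dyadic cubes we use a random walk which starts from a point and jumps to ever larger doubling balls. Two walks from nearby points can be made to meet quickly, and this removes the need for good and bad cubes. Building the analysis on doubling balls alone is an idea of Tolsa \cite{To}; see also the filtration of \cite{CP}. Our telescoping of the operator follows \cite{Fi} and \cite{GH}. Grouping the scales into blocks of lengths $1,2,4,\ldots$ is also the device by which Li reaches the Dini condition. To estimate a whole block without losing a power of the UMD constant, we introduce a change of measure into the proof of the decoupling inequality in \cite{HH}.

\section{Preliminaries and the main result}
\subsection{Metric spaces and upper doubling measures}
Throughout, $(X,d)$ is a separable metric space and balls are open. The space is geometrically doubling if, for some $N_X$, every ball is covered by $N_X$ balls of half the radius. This is assumed only where we say so.

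We fix a Borel measure $\mu\ne0$ that is upper doubling: $\mu(B(x,r))\le\lambda(x,r)$, where $0<\lambda<\infty$ is non-decreasing in $r$ and $\lambda(x,2r)\le C_\lambda\lambda(x,r)$. Put $n=\log_2C_\lambda$. Essentially as in \cite{HYY}, we may replace $\lambda(x,r)$ by $\inf_{z\in X}\int_1^2\lambda(z,t(r+d(x,z)))\,dt$. The new function has the same properties, is upper semicontinuous, and is at most $C_\lambda\lambda$, so the kernel estimates below survive the change. Thus we may assume that $\lambda$ is Borel and
\[
\lambda(y,r)\le\lambda(x,r+d(x,y)),\qquad \lambda(x,R)\le C_\lambda(R/r)^n\lambda(x,r)\quad(r\le R).
\]

\subsection{Dini kernels and Calder\'on--Zygmund operators}
Let $\omega$ be concave and non-decreasing, with $\omega(0)=0$ and $\omega=1$ on $[1,\infty)$. Fix $C_0\ge2$. We consider Borel functions $K(x,y)\in\C$, $x\ne y$, such that both $K$ and $K^*(x,y)=K(y,x)$ satisfy
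\[
|K(x,y)|\le\frac{C_K}{\lambda(x,d(x,y))},\qquad
|K(x,y)-K(x',y)|\le\frac{C_K\,\omega(d(x,x')/d(x,y))}{\lambda(x,d(x,y))},
\]
the latter for $d(x,y)\ge C_0d(x,x')$. We call $K$ a Dini kernel if
\[
\|K\|_{CZ_\omega}:=C_K\int_0^1\omega(t)\frac{dt}t<\infty.
\]
Note that $C_K\le\|K\|_{CZ_\omega}$. Summing over annuli gives, for $d(x,x')\le r$,
\begin{equation}\label{horm}
\begin{split}
\int_{r\le d(x,y)<2r}|K(x,y)|\,d\mu(y)&\lesssim\|K\|_{CZ_\omega},\\
\int_{d(x,y)\ge2r}|K(x,y)-K(x',y)|\,d\mu(y)&\lesssim\|K\|_{CZ_\omega}.
\end{split}
\end{equation}
A Calder\'on--Zygmund operator with kernel $K$ is a linear operator $T$, bounded on the scalar space $L^q(\mu)$ for some $1<q<\infty$, with $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x\notin\operatorname{spt}f$ whenever $f$ is bounded and has bounded support. The truncations
\[
T_{\epsilon,r}f(x)=\int_{\epsilon\le d(x,y)<r}K(x,y)f(y)\,d\mu(y),\qquad 0<\epsilon<r<\infty,
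\]
depend only on $K$.

\subsection{Accretivity}
We call $b\in L^\infty(\mu)$ accretive if, for some $a>0$, we have $|b|\ge a$ and $|\int_Bb\,d\mu|\ge a\mu(B)$ for all balls $B$. In a geometrically doubling space the first condition follows from the second by differentiation (see Section \ref{sec:end}). Hence both notions of accretivity in \cite{Ma} are covered.

\subsection{BMO and the weak boundedness property}
Fix $\kappa,\Lambda>1$. We let $\|F\|_{\BMO^1_\kappa}$ and $\|T\|_{WBP_\Lambda}$ be the least constants $C$ for which, respectively,
\[
\inf_{\gamma\in\C}\int_B|F-\gamma|\,d\mu\le C\mu(\kappa B),\qquad |\langle T\chi_B,\chi_B\rangle|\le C\mu(\Lambda B)
\]
for all balls $B$. Pairings are bilinear, and $M_b$ is multiplication by $b$. For bounded $b$, the function $Tb$ is defined on $B=B(c,r)$, modulo constants, as
\[
T(b\chi_{2B})+\int_{X\setminus2B}(K(\cdot,y)-K(c,y))b(y)\,d\mu(y).
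\]
The integral is bounded on $B$ by \eqref{horm}.

\subsection{UMD spaces}
For a complex Banach space $Y\neq\{0\}$ and $1<p<\infty$, let $\beta=\beta_{p,Y}$ be the least constant with $\|\sum\pm d_k\|_p\le\beta\|\sum d_k\|_p$ for all finite $Y$-valued martingale difference sequences and all signs. The space is UMD if $\beta<\infty$. The inequality extends to coefficients in $[-1,1]$ and to $\sigma$-finite filtrations, and
\[
\beta_{p',Y^*}=\beta_{p,Y}\ge\max(p,p')-1.
\]
We write $\varepsilon_k$ for independent random signs, and norms of random sums include the expectation. For these facts, and for Doob's and Khintchine's inequalities and the contraction principle, see \cite{HNVW}. By $\|T\|_{p,Y}$ we mean the $L^p(\mu;Y)$ operator norm of $T\otimes\mathrm{id}_Y$, first defined on simple functions of bounded support.

\subsection{Implicit constants}
The constants in $\lesssim$ depend only on $C_\lambda$, $C_0$, $\kappa$, $\Lambda$, $a$ and the $L^\infty$ norms of the accretive functions, unless a subscript indicates otherwise. In particular, they do not depend on $p$, $Y$ or $\omega$.

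\begin{thm}\label{main}
Let $\mu$ be an upper doubling measure on a separable metric space $X$, let $T$ be a Calder\'on--Zygmund operator with a Dini kernel $K$, and let $b_1,b_2$ be accretive. Put
\[
[T]=\|Tb_1\|_{\BMO^1_\kappa}+\|T^*b_2\|_{\BMO^1_\kappa}+\|M_{b_2}TM_{b_1}\|_{WBP_\Lambda}+\|K\|_{CZ_\omega}.
\]
There is $m\in L^\infty(\mu)$ such that the following hold for every UMD space $Y$ and every $1<p<\infty$.
\begin{enumerate}
\item $\|T-M_m\|_{p,Y}+\sup_{\epsilon,r}\|T_{\epsilon,r}\|_{p,Y}\lesssim\beta_{p,Y}^2[T]$.
\item If $X$ is geometrically doubling, then $\|T\|_{p,Y}\lesssim_{N_X}\beta_{p,Y}^2[T]$.
\item In every case, $\|T\|_{p,Y}\lesssim_q\beta_{p,Y}^2(\|T\|_{q,\C}+\|K\|_{CZ_\omega})$.
\end{enumerate}
\end{thm}

Conversely, H\"older's inequality and \eqref{horm} give
\begin{equation}\label{converse}
[T]\lesssim\|T\|_{q,\C}+\|K\|_{CZ_\omega}.
\end{equation}
The quasimetrics allowed in \cite{Ma} are powers of metrics, and passing to the metric only changes the parameters. So part (2) with $\omega(t)=\min(t^\alpha,1)$, $0<\alpha\le1$, contains the theorem of \cite{Ma}.

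We derive Theorem \ref{main} from a statement with no a priori boundedness. Let $\TT_\kappa(K,b)$ be the least $C$ such that
\[
t\,\mu(\{x\in B:|T_{\epsilon,r}b(x)|>t\})\le C\mu(\kappa B)
\]
for all $t>0$, all $0<\epsilon<r$ and all balls $B$ of radius $r$.

\begin{thm}\label{trunc}
For $X$, $\mu$, $b_1$, $b_2$, $Y$, $p$ as above and every Dini kernel $K$,
\[
\sup_{\epsilon,r}\|T_{\epsilon,r}\|_{p,Y}\lesssim\beta_{p,Y}^2\big(\TT_\kappa(K,b_1)+\TT_\kappa(K^*,b_2)+\|K\|_{CZ_\omega}\big).
\]
\end{thm}

Three examples, all with $b_1=b_2=1$, show the sharpness of Theorem \ref{main}.

\begin{exmp}
The exponent $2$ cannot be lowered. The Hilbert transform on $\R$ has $[T]\lesssim1$. For each $p$, Lorist and van Neerven \cite{LvN} construct spaces $Y_j$ for which $\beta_{p,Y_j}$ is comparable to $\sqrt j$ and $\|T\|_{p,Y_j}$ is comparable to $j$.
\end{exmp}

\begin{exmp}
The Dini integral cannot be replaced by anything essentially smaller. Let $\omega$ be any modulus as above, Dini or not. For $R>2$ let $\psi$ be piecewise linear, equal to $1$ on $[2,R]$ and to $0$ outside $[1,2R]$. On $\R$ with Lebesgue measure let $T$ be convolution with
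\[
k(t)=e^{it}w(t),\qquad w(t)=\psi(t)\omega(1/t)/t.
\]
By concavity $|w'(t)|\lesssim\omega(1/t)/t^2$, and for $|h|\le t/2$,
\[
|k(t+h)-k(t)|\lesssim\min(|h|,1)\,\omega(1/t)/t\le\omega(|h|/t)/t.
\]
So $C_K\lesssim1$. The functions $T1$ and $T^*1$ are constant. Integration by parts gives $|\int_0^uk|\lesssim1$ for all $u$, whence $\|T\|_{WBP_\Lambda}\lesssim1$. These bounds are uniform in $R$, but
\[
\|T\|_{2,\C}=\|\hat k\|_\infty\ge\int w\ge\int_{1/R}^{1/2}\omega(t)\frac{dt}t.
\]
In particular, the estimate fails for every $\omega$ that is not Dini.
\end{exmp}

\begin{exmp}
One cannot take $m=0$ in general. Give $X=\prod_{i\ge1}\{0,\ldots,i\}$ the uniform product measure and the metric $d(x,y)=2^{-\min\{i:x_i\ne y_i\}}$. A ball of radius $r\in(2^{-i-1},2^{-i}]$ is a cylinder of length $i$ and has measure $1/(i+1)!\le2r$. Let $T=M_{\chi_Q}$, where $Q$ is a cylinder of length $j\ge1$. Then $K=0$ and $\mu(Q\cap B)\le\mu(2B)/(j+1)$ for every ball $B$. With $\kappa=\Lambda=2$ this gives $[T]\le3/(j+1)$, while $T$ has norm $1$.
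\end{exmp}

\section{From BMO to the testing condition}
The arguments of this section adapt those of \cite{NTV1} and \cite{NTV2}. We give them to show that they need no geometric doubling. Assume $[T]\le1$ and put $\kappa_1=\max(2\kappa,2\Lambda,5)$.

\begin{lem}\label{local}
For every ball $B$ we have $\int_B|T(b_1\chi_{4B})|\,d\mu\lesssim\mu(\kappa_1B)$.
\end{lem}
\begin{proof}
Let $B=B(c,r)$ and $F=T(b_1\chi_{4B})$. The radii $R$ for which $B(c,R)$ contains $x$ but not $y$ form a set of length at most $d(x,y)$. Also $\int_{4B\setminus\{x\}}|K(x,y)|d(x,y)\,d\mu(y)\lesssim r$ for $x\in2B$. Averaging over $R\in[r,2r]$, we find $B'=B(c,R)$ with
\[
\int_{B'}\int_{4B\setminus B'}|K(x,y)|\,d\mu(y)\,d\mu(x)\lesssim\mu(2B).
\]
With weak boundedness on $B'$, this gives $|\int_{B'}b_2F\,d\mu|\lesssim\mu(\kappa_1B)$. The BMO condition on $2B$ gives a constant $\gamma$ with $\int_{2B}|F-\gamma|\,d\mu\lesssim\mu(\kappa_1B)$. Therefore $a|\gamma|\mu(B')\le|\gamma\int_{B'}b_2\,d\mu|\lesssim\mu(\kappa_1B)$, and the claim follows.
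\end{proof}

Since $X$ is separable, $\operatorname{spt}\mu$ has full measure. On it we define
\[
\tilde MG(x)=\sup_{\varrho>0}\frac1{\mu(B(x,5\varrho))}\int_{B(x,\varrho)}|G|\,d\mu.
\]
The $5r$-covering lemma gives $t\,\mu(\{\tilde MG>t\})\le\|G\|_1$.

\begin{prop}\label{testing}
We have $\TT_{2\kappa_1}(K,b_1)+\TT_{2\kappa_1}(K^*,b_2)\lesssim1$.
\end{prop}
\begin{proof}
By symmetry we consider the first term. Let $B$ have radius $r$ and put $G=\chi_{2B}T(b_1\chi_{8B})$. By Lemma \ref{local}, $\|G\|_1\lesssim\mu(2\kappa_1B)$. It suffices to show that $|T_{\epsilon,r}b_1(x)|\lesssim1+\tilde MG(x)$ for $x\in B\cap\operatorname{spt}\mu$.

Let $A_1=2C_\lambda\kappa_1^n$. Take the least $i\ge0$ such that $\varrho=\kappa_1^i\epsilon$ satisfies $\varrho\ge r$ or $\mu(B(x,\kappa_1\varrho))\le A_1\mu(B(x,\varrho))$. For $0\le j<i$,
\[
\mu(B(x,\kappa_1^{j+1}\epsilon))\le A_1^{j+1-i}\lambda(x,\varrho)\lesssim2^{j-i}\lambda(x,\kappa_1^j\epsilon).
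\]
Hence $\int_{\epsilon\le d(x,y)<4\varrho}|K(x,y)|\,d\mu(y)\lesssim1$, and we are done if $\varrho\ge r$. Otherwise let $B_x=B(x,\varrho)\subset2B$. The last estimate and \eqref{horm} show that
\[
T_{\epsilon,r}b_1(x)=G(x')-T(b_1\chi_{4B_x})(x')+O(1)\quad\text{for almost every }x'\in B_x.
\]
Average over $B_x$, and use Lemma \ref{local} and $\mu(\kappa_1B_x)\le A_1\mu(B_x)$.
\end{proof}

\section{A random walk on doubling balls}\label{sec:walk}
We turn to Theorem \ref{trunc}. Until the end of Section \ref{sec:dec} we assume, as we may, that $X=\operatorname{spt}\mu$ and
\begin{equation}\label{normal}
\TT_\kappa(K,b_1)+\TT_\kappa(K^*,b_2)+\|K\|_{CZ_\omega}\le1.
\end{equation}
Set $D=10(n+2)$, $A=\delta^{-D}$, $J=\lceil\log_2(A+1)\rceil$ and $L=32J+2$, where $0<\delta\le1/(100\kappa)$ is fixed so small that
\begin{equation}\label{delta}
1+20L\le\delta^{-1/2},\qquad A^{1/\lfloor1/(30\delta)\rfloor}\le1+\gamma,\quad\text{where }\gamma=\frac{a}{2\max_i\|b_i\|_\infty}.
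\end{equation}
This is possible because $L$ and $\log A$ grow only like $\log(1/\delta)$.

Let $\eta(t)=\min(1,(2-2t)_+)$. For $s\in\Z$ let $T_s$ be the integral operator with kernel
\[
K_s(x,y)=K(x,y)\big[\eta(\delta^{-s}d(x,y))-\eta(\delta^{-s-1}d(x,y))\big],
\]
which vanishes unless $\delta^{s+1}/2\le d(x,y)\le\delta^s$. Put
\[
\Gamma_s(x,y)=\frac{\chi_{\{d(x,y)\le23\delta^s\}}}{\lambda(x,\delta^s)},\qquad\omega_N=C_K\omega(\delta^N).
\]
Then $\sum_{N\ge0}\omega_N\lesssim1$. The kernel estimates and the concavity of $\omega$ give
\begin{equation}\label{Ks}
|K_s(x,y)|\lesssim\Gamma_s(x,y),\qquad|K_s(x,y)-K_s(x',y')|\lesssim\omega_N\Gamma_s(x,y)
\end{equation}
whenever $N\ge0$ and $d(x,x'),d(y,y')\le11\delta^{s+N}$. Our main task is the following estimate.

\begin{prop}\label{key}
Assume \eqref{normal} and one of the following:
\begin{itemize}
\item[(S)] $Y=\C$ and $p=2$;
\item[(V)] $Y$ is UMD, $1<p<\infty$ and $b_1=b_2=1$.
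\end{itemize}
Let $s_0\le s_1$, and let $f\colon X\to Y$ and $g\colon X\to Y^*$ be simple functions of bounded support. Then
\[
\Big|\sum_{s=s_0}^{s_1}\langle T_s(b_1f),b_2g\rangle\Big|\lesssim\BB:=\beta_{p,Y}^2\|f\|_p\|g\|_{p'}.
\]
\end{prop}

We fix $s_0,s_1,f,g$. From now on $s$ always lies in $[s_0,s_1]$.

\subsection{Partitions of unity}
Call a point $x$ \emph{$k$-doubling} if
\[
\mu(B(x,\delta^{k-1}))\le A\mu(B(x,\delta^k)).
\]
Let $\mathcal C_k$ be a maximal set of $k$-doubling points with mutual distances at least $8\delta^k$. It is countable and may be empty. At most $A$ of its points lie within distance $10\delta^k$ of a given point. Indeed, their balls $B(c,\delta^k)$ are disjoint, and the union $U$ of these balls lies in each $B(c,\delta^{k-1})$, so each has measure at least $\mu(U)/A$.

For $c\in\mathcal C_k$ and one extra index $*$, define
\[
\psi_c(u)=\min\big(1,(10-\delta^{-k}d(u,c))_+\big),\qquad\psi_*=1-\max_c\psi_c,
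\]
with $\psi_*=1$ if $\mathcal C_k$ is empty. Let $S=\sum_i\psi_i^J$ and $\phi_i=\psi_i^J/S$, where $i\in\mathcal C_k\cup\{*\}$. Then $2^{-J}\le S\le A+1$. The power $J$ makes the Lipschitz constant logarithmic in the overlap, as in Lipschitz extension theory (compare \cite{LN}). Separating the indices with $\psi_i<1/4$, we get $\sum_i\psi_i^{J-1}\le4S+(A+1)4^{1-J}\le8S$. Thus
\[
\sum_i|\psi_i(u)^J-\psi_i(v)^J|\le16J\delta^{-k}d(u,v)\max(S(u),S(v)),
\]
and consequently
\begin{equation}\label{lip}
\sum_i|\phi_i(u)-\phi_i(v)|\le32J\delta^{-k}d(u,v).
\end{equation}

\subsection{The walk}
Partition $X$, up to a null set, into countably many Borel \emph{cells} of positive measure and diameter at most $\delta^{s_1+1}$, on each of which $f$ and $g$ are constant and $b_1,b_2$ oscillate by at most $a/2$. The states of the walk are the cells, which have generation $s_1+1$, and the \emph{nodes} $(k,c,0)$ and $(k,c,1)$, where $k\le s_1$ and $c\in\mathcal C_k$, which have generation $k$. The position of such a node is $c$, and that of a cell is a fixed point of it. A state stands for its position when it appears as an argument of a function on $X$.

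The walk $(Z_k)_{k\in\Z}$ from $x$ runs towards decreasing $k$. We denote its law and expectation by $\Prob_x$ and $\E_x$. For $k>s_1$, $Z_k$ is the cell of $x$. For $k\le s_1$, if $Z_{k+1}$ has position $u$, then \emph{step $k$} consists of one of the following moves:
\[
Z_k=\begin{cases}(k,c,1)&\text{with probability }t_c\vartheta_c(u),\\
(k,c,0)&\text{with probability }\phi_c(u)-t_c\vartheta_c(u),\\
Z_{k+1}\ \text{(the walk stays)}&\text{with probability }\phi_*(u).\end{cases}
\]
The splitting into two nodes will keep the averages of $b_1,b_2$ away from zero. We choose $\vartheta_c$ and $t_c$ as follows, the steps above $k$ being already defined.

By \eqref{delta} and the pigeonhole principle, some $r\in[\delta^k,2\delta^k]$ satisfies
\[
\mu(B(c,r+30\delta^{k+1}))\le(1+\gamma)\mu(B(c,r)).
\]
Let $\vartheta_c(u)=\min(1,(12-\delta^{-k-1}(d(u,c)-r))_+)$, and put
\[
v(x)=\E_x\vartheta_c(Z_{k+1}),\qquad w(x)=\E_x\phi_c(Z_{k+1}).
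\]
Step $j$ has length at most $10\delta^j$, so $d(x,Z_{k+1})\le11\delta^{k+1}$. Hence $\chi_{B(c,r)}\le v\le\chi_{B(c,r+30\delta^{k+1})}$, and $|\int b_iv\,d\mu|\ge\frac a2\mu(B(c,\delta^k))$ for $i=1,2$. Let $\tau=1/(6A+6)$. For each $i$, at most one $t\in\{\tau,2\tau,3\tau\}$ satisfies $|\int b_i(w-tv)\,d\mu|<\frac\tau2|\int b_iv\,d\mu|$. Let $t_c$ be one of the three values that does so for neither $i$. Where $\vartheta_c\ne0$ we have $\phi_c\ge1/(A+1)\ge2t_c$, so the probabilities are non-negative. For both nodes $z$ of generation $k$ at $c$ we have obtained
\begin{equation}\label{accr}
\Big|\int b_i(x)\Prob_x(Z_k=z)\,d\mu(x)\Big|\gtrsim\mu(B(c,\delta^{k-1})),\qquad i=1,2.
\end{equation}

\subsection{The filtration}
Let $\Omega$ be the space of pairs $\zeta=(x,(Z_k)_k)$, with the measure $d\tmu=d\Prob_x\,d\mu(x)$. Functions on $X$ are regarded as functions on $\Omega$. Put
\[
\F_k=\sigma(Z_j:j\le k),\qquad\G_k=\sigma(x,\ Z_j:j\ge k),
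\]
and let $E_k$ be the conditional expectation on the $\sigma$-finite $\sigma$-algebra $\F_k$. By the Markov property, $\F_k$ and $\G_k$ are independent given $Z_k$. Thus $E_k$ acts on a $\G_k$-measurable function by averaging over the sets $\{Z_k=z\}$.

\begin{lem}\label{walk}
The walk has the following properties.
\begin{itemize}
\item[(a)] If $k\le s_1+1$ and $j\ge k$, then $d(x,Z_j)\le11\delta^k$ and $d(Z_k,Z_j)\le11\delta^k$.
\item[(b)] Let $k\le s_1$ and $c\in\mathcal C_k$. If $d(Z_{k+1},c)\le9\delta^k$, then at step $k$ the walk cannot stay, and it moves to $(k,c,0)$ with probability $\gtrsim1$. In particular, it cannot stay if $Z_{k+1}$ is within $\delta^k$ of a $k$-doubling point.
\item[(c)] The distributions of the move at step $k$ from positions $u$ and $v$ are at $\ell^1$-distance at most $L\delta^{-k}d(u,v)$.
\item[(d)] If $z$ has generation $k\ge j$, then the conditional probability of $Z_j=z$ given $\G_k$ is $\pi_j(z)\chi_{\{Z_k=z\}}$ for a constant $\pi_j(z)$.
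\item[(e)] A node $z$ of generation $k$ at $c$ has $\tmu(Z_k=z)\gtrsim\mu(B(c,\delta^{k-1}))$.
\item[(f)] $|E_jb_1|,|E_jb_2|\gtrsim1$ for all $j$.
\end{itemize}
\end{lem}
\begin{proof}
Parts (a) and (b) are immediate from the construction. Part (c) follows from \eqref{lip}, since the $\vartheta_c$ are $\delta^{-k-1}$-Lipschitz with disjoint supports and $t_c\le\delta/2$. In (d), $\pi_j(z)$ is the probability of staying at $z$ in steps $k-1,\ldots,j$. Part (e) follows from \eqref{accr}. By (d), the averages of $b_i$ over $\{Z_j=z\}$ and $\{Z_k=z\}$ agree. For a cell this average has modulus at least $a/2$. For a node it is bounded below by \eqref{accr}, because $\tmu(Z_k=z)\le\mu(B(c,12\delta^k))$. This proves (f).
\end{proof}

\section{Coupling of two walks}
Scales that are not doubling carry little mass. To express this, let
\[
\theta_s(x)=\mu(B(x,\delta^{s-1}))/\lambda(x,\delta^{s-1})\le1.
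\]
If $x$ is not $i$-doubling for any $k<i\le k+N$, where $N\ge0$ and $k+N<s$, then $\mu(B(x,\delta^{s-1}))\le A^{-N}\lambda(x,\delta^k)$, and so
\begin{equation}\label{run}
\theta_s(x)\lesssim\delta^{DN-n(s-k)}.
\end{equation}
We also have
\begin{equation}\label{schur}
\int\Gamma_s(x,y)\,d\mu(y)\lesssim\theta_s(x),\qquad\int_{\{\theta_s\le t\}}\Gamma_s(x,y)\,d\mu(x)\lesssim t.
\end{equation}
For the second bound, if one point $x_0$ contributes to the integral, then all contributing points $x$ lie in $B(x_0,\delta^{s-1})$ and satisfy $\lambda(x,\delta^s)\gtrsim\lambda(x_0,\delta^{s-1})$.

Let $\Prob^s_{x,y}$ be the following joint law of a walk $Z$ from $x$ and a walk $Z'$ from $y$. The steps $k\ge s$ are taken independently. At a step $k<s$, if the two walks assign probabilities $p_i$ and $p_i'$ to the move $i$, they both make this move with probability $\min(p_i,p_i')$. With the remaining probability they move independently according to the normalized remainders. Given the joint history, each walk has its original transition probabilities. If $Z_k=Z_k'$ for some $k\le s$, then $Z_j=Z_j'$ for all $j\le k$.

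On $\Omega\times\Omega$ define the measure
\[
d\sigma_s=\Gamma_s(x,y)\,d\Prob^s_{x,y}\,d\mu(x)\,d\mu(y),
\]
whose marginals are $\lesssim\tmu$ by \eqref{schur}, and the function
\[
\ell_s=\inf\{l\ge2:\ x\text{ is $(s-l)$-doubling and }Z_{s-l+1}=Z'_{s-l+1}\}.
\]
The next lemma takes the place of the estimate for the probability of a bad cube.

\begin{lem}\label{meet}
Let $l\ge2$ and $j=s-\lfloor l/2\rfloor$. Both marginals of the restriction of $\sigma_s$ to $\{\ell_s\ge l\}$ are $\lesssim\delta^{l/10}\tmu$ on $\F_j$, and also on $\G_j$. In particular, $\ell_s<\infty$ almost everywhere.
\end{lem}
\begin{proof}
Let $d(x,y)\le23\delta^s$ and write $d_k=d(Z_k,Z'_k)$. By Lemma \ref{walk}(c), the moves at a step $k<s$ differ with conditional probability at most $L\delta^{-k}d_{k+1}$. If they differ, $d_k\le d_{k+1}+20\delta^k$, and otherwise $d_k\le d_{k+1}$. So the conditional mean of $d_k$ is at most $(1+20L)d_{k+1}\le\delta^{-1/2}d_{k+1}$. If $x$ is $k$-doubling, then $Z$ cannot stay at step $k$, so equal moves give $Z_k=Z_k'$. Since $d_i\le45\delta^i$ for $i\le s$, we conclude that for $k$-doubling $x$,
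\begin{equation}\label{coal}
\Prob^s_{x,y}\big(Z_k\ne Z_k'\mid(Z_t,Z'_t)_{t\ge i}\big)\lesssim\delta^{(i-k)/2},\qquad k<i\le s.
\end{equation}

By \eqref{schur} we may assume that $l$ is large and discard the points with $\theta_s(x)\le\delta^l$. Let $N=\lceil l/10\rceil$. For the remaining $x$, any $N$ consecutive integers in $(s-l,s)$ include a $k$ for which $x$ is $k$-doubling, since otherwise \eqref{run} would give $\theta_s(x)\lesssim\delta^{2l}$. Take the least such integers
\[
k_1\in[j,j+N),\qquad k_2\in(s-l+N,s-l+2N],\qquad k_3\in(s-l,s-l+N].
\]
They depend only on $x$, and $s-k_1\ge l/5$ and $j-k_2\ge l/5$. If $Z_{k_2}=Z'_{k_2}$, then $\ell_s\le s-k_3<l$. Hence
\[
\{\ell_s\ge l\}\subset\{Z_{k_2}\ne Z'_{k_2}\}\subset\mathcal E:=\{Z_{k_1}\ne Z'_{k_1}\}.
\]
The bound on $\G_j$ follows from the first inclusion and \eqref{coal} with $i=j$.

For $\F_j$ we estimate the marginals of $\sigma_s$ restricted to $\mathcal E$. We treat the second one, the first being identical. The event $\mathcal E$ is determined by $x$ and the steps down to $j$, so by the Markov property it suffices to consider the sets $\{Z'_j=z\}$. Both $Z_{k_1+1}$ and $Z'_{k_1+1}$ are within $34\delta^{k_1+1}<\delta^{k_1}$ of $x$, so neither walk stays at step $k_1$. We may thus assume that $z$ is a node, of generation $k\ge j$ at $c$ say, and only points $x$ with $k_1\ge k$ contribute. For these, $\mathcal E$ is determined by the steps down to $k$. Using \eqref{coal} with $i=s$, and then Lemma \ref{walk}(d) and (e), we get
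\begin{align*}
\sigma_s(\mathcal E,\ Z'_j=z)&=\pi_j(z)\,\sigma_s(\mathcal E,\ k_1\ge k,\ Z'_k=z)\\
&\le\pi_j(z)\,\sigma_s(\mathcal E,\ y\in B(c,12\delta^k))\\
&\lesssim\pi_j(z)\,\delta^{l/10}\mu(B(c,12\delta^k))\lesssim\delta^{l/10}\tmu(Z_j=z).
\end{align*}
The last assertion follows by applying the bound on $\G_j$ to the sets $\{x\in B\}$, $B$ a ball, and letting $l\to\infty$.
\end{proof}

\section{A John--Nirenberg inequality along the walk}
Put $h_s=T_sb_1$, $H_k=\sum_{s=k}^{s_1}h_s$ and $H=H_{s_0}$. Define $h_s^*=T_s^*b_2$ and $H^*$ in the same way. Everything in this section applies to them too.

\begin{prop}\label{JN}
For $s_0\le j\le s_1+1$ we have $E_j|H_j|\lesssim1$ and $E_j|H-E_jH|^2\lesssim1$. For $s_0\le j\le s_1$ we have $|E_{j+1}H-E_jH|\lesssim1$.
\end{prop}
\begin{proof}
Consider a set $\{Z_j=z\}$, where $z$ has generation $k\ge j$. Almost everywhere on it, $x$ is not $i$-doubling for $j\le i<k$, because the walk stayed at these steps. By \eqref{Ks}, \eqref{schur} and \eqref{run},
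\[
|H_j-H_k|\lesssim\sum_{j\le s<k}\theta_s(x)\lesssim\sum_{s\ge j}\delta^{(D-n)(s-j)}\lesssim1.
\]
If $z$ is a cell, then $H_k=0$. If $z$ is a node at $c$, then $H_k=T_{\epsilon,r}b_1+O(1)$ with $\epsilon=\delta^{s_1+1}$ and $r=12\delta^k$. In this case \eqref{normal} and Lemma \ref{walk} give
\[
t\,\tmu(Z_j=z,\ |T_{\epsilon,r}b_1|>t)\le\pi_j(z)\mu(B(c,\kappa r))\lesssim\tmu(Z_j=z).
\]
The $\F_j$-measurable function $c_j=\sum_{s_0\le s<j}h_s(Z_j)$ satisfies, by \eqref{Ks},
\[
|H-c_j-H_j|\lesssim\sum_{s<j}\omega_{j-s}\lesssim1.
\]
Since also $|h_j|\lesssim1$, there is $C\lesssim1$ such that
\[
E_j\chi_{\{|H-c_j|>C\}}\le\tfrac14,\qquad|c_{j+1}-c_j|\le C,\qquad|H-c_{s_1+1}|\le C.
\]

We finish with the John--Str\"omberg argument. Given a stopping time $\tau$, let $\tau'$ be the first $i\in(\tau,s_1+1]$ with $|c_i-c_\tau|>2C$, and $\tau'=\infty$ if there is none. On $\{\tau'<\infty\}$ the event $|H-c_{\tau'}|\le C$ has probability at least $3/4$ given $\F_{\tau'}$, and it implies $|H-c_\tau|>C$. Hence $E_\tau\chi_{\{\tau'<\infty\}}\le1/3$. Iterating from $\tau=j$ yields $E_j\chi_{\{|H-c_j|>3Ci\}}\le3^{-i}$ for $i\ge1$. So $E_j|H-c_j|^2\lesssim1$, and all three assertions follow.
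\end{proof}

\section{Martingale differences and decoupling}\label{sec:mart}
We use the adapted martingales
\[
f_j=\frac{E_j(b_1f)}{E_jb_1},\qquad g_j=\frac{E_j(b_2g)}{E_jb_2},
\]
and write $df_j=f_{j+1}-f_j$, and likewise for other sequences. The functions $f_j,g_j$ depend only on $Z_j$, are bounded, and vanish for $x$ outside a bounded set. They equal $f,g$ for $j>s_1$, and
\begin{equation}\label{cancel}
E_j(b_1\,df_j)=0,\qquad E_j(b_2\,dg_j)=0.
\end{equation}
The duality between $Y$ and $Y^*$ is written as a product.

In this section we fix integers $k_0<\dots<k_r$, and let $i(j)$ be the index $i$ with $k_i\le j<k_{i+1}$. All given functions will be $\G_{k_0}$-measurable. For them and for $j\ge k_0$, the Markov property lets us replace $\F_j$ by $\sigma(Z_{k_0},\dots,Z_j)$, which is generated by countably many atoms.

We recall Carleson's embedding. If $\alpha_j\ge0$, $E_k\sum_{j\ge k}\alpha_j\le1$ for all $k$, and $U_j$ is $\F_j$-measurable, then
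\begin{equation}\label{carl}
\int\sum_j|U_j|^2\alpha_j\,d\tmu\le\int\max_j|U_j|^2\,d\tmu.
\end{equation}
To see this, stop at the first $j$ with $|U_j|^2>t$ and integrate in $t$. Case (S) needs only the following standard consequence (compare \cite{CJS}).

\begin{lem}\label{square}
Let $b\in\{b_1,b_2\}$, let $F$ be bounded and scalar, and let $F_j=E_j(bF)/E_jb$. Then
\[
E_{k_0}\Big(\max_i|F_{k_i}|^2+\sum_i|F_{k_{i+1}}-F_{k_i}|^2\Big)\lesssim E_{k_0}|F|^2.
\]
\end{lem}
\begin{proof}
Work on one atom of $\F_{k_0}$. The maximum is controlled by Lemma \ref{walk}(f) and Doob's inequality. With $\Delta_i=E_{k_{i+1}}-E_{k_i}$ we have
\[
(E_{k_{i+1}}b)(F_{k_{i+1}}-F_{k_i})=\Delta_i(bF)-F_{k_i}\Delta_ib.
\]
Use orthogonality for the first term and \eqref{carl} for the second.
\end{proof}

In case (V) we need the next lemma, where it matters that $\beta$ appears only once. Part (a) is a form of the decoupling inequality of McConnell and Hitczenko, and the use of two shuffled copies comes from its known proof; see \cite{HH} and \cite{HNVW}.

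\begin{lem}\label{dec}
In case (V) the following hold, and likewise for $g$.
\begin{itemize}
\item[(a)] Let $\Phi_i=f_{v_i}-f_{u_i}$, where $k_i\le u_i\le v_i\le k_{i+1}$. Given $\zeta\in\Omega$, let the $\zeta_i$ be independent, with $\zeta_i$ distributed according to the normalized restriction of $\tmu$ to the $\F_{k_i}$-atom of $\zeta$. Then $\|\sum_i\varepsilon_i\Phi_i(\zeta_i)\|_p\lesssim\beta\|f\|_p$.
\item[(b)] If $\varphi^i$ are scalar functions with $|\varphi^i|\le1$, then
\[
\Big\|\sum_{k_0\le j<k_r}\varepsilon_j(f_j-f_{k_{i(j)}})\,(E_{j+1}-E_j)\varphi^{i(j)}\Big\|_p\lesssim\beta\|f\|_p.
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $\rho^i\ge0$ satisfy $E_{k_i}\rho^i=1$, and put $\rho^i_j=E_j\rho^i$. Choose the $\zeta_i$ as in (a), but with the law of $\zeta_i$ multiplied by the density $\rho^i$. Toss independent fair coins $\xi_i\in\{0,1\}$. Let $\hat\zeta_i=\zeta$ if $\xi_i=1$, and $\hat\zeta_i=\zeta_i$ if $\xi_i=0$. For $k_i\le j\le k_{i+1}$ let $\mathcal H_{i,j}$ be generated by $(\zeta_t,\xi_t)_{t<i}$ and the $\F_j$-atom of $\hat\zeta_i$. Since $\hat\zeta_i$ and $\zeta$ have the same $\F_{k_i}$-atom, these $\sigma$-algebras increase in the lexicographic order.

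Given its $\F_{k_i}$-atom, $\zeta$ is independent of $(\zeta_t,\xi_t)_{t\le i}$. By Bayes' rule, the event $\xi_i=1$ has probability $1/(1+\rho^i_j(\hat\zeta_i))$ given $\mathcal H_{i,j}$. On this event the conditional mean of $f(\zeta)$ is $f_j(\hat\zeta_i)$, and on its complement it is $f_{k_i}(\zeta)$. Therefore
\[
\E[f(\zeta)\mid\mathcal H_{i,j}]=f_{k_i}(\zeta)+W^i_j(\hat\zeta_i),\qquad W^i_j=\frac{f_j-f_{k_i}}{1+\rho^i_j}.
\]
The UMD inequality for this martingale gives, for all $e_j\in[-1,1]$,
\begin{equation}\label{shuffle}
\Big\|\sum_i\sum_{k_i\le j<k_{i+1}}e_j\,dW^i_j(\hat\zeta_i)\Big\|_p\le\beta\|f\|_p.
\end{equation}

For (a), take $\rho^i=1$, and $e_j=\varepsilon_i$ for $u_i\le j<v_i$ and $e_j=0$ otherwise. This gives $\|\sum_i\varepsilon_i\Phi_i(\hat\zeta_i)\|_p\le2\beta\|f\|_p$. Insert the factors $1-\xi_i$ by the contraction principle, and average over the coins.

For (b), we may assume that $\varphi^i$ is real and $|\varphi^i|\le1/2$. Take $\rho^i=1+\varphi^i-E_{k_i}\varphi^i\in[0,2]$ and $e_j=\varepsilon_j$. Inserting the factors $\xi_i$ in \eqref{shuffle} and averaging over the coins, we get $\|\sum_j\varepsilon_j\,dW^{i(j)}_j\|_p\le2\beta\|f\|_p$ on the original space. For $i=i(j)$ we have $df_j=(1+\rho^i_{j+1})\,dW^i_j+W^i_j\,d\rho^i_j$, that is,
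\[
(f_j-f_{k_i})(E_{j+1}-E_j)\varphi^i=(1+\rho^i_j)\big[df_j-(1+\rho^i_{j+1})\,dW^i_j\big].
\]
The contraction principle completes the proof.
\end{proof}

\section{Terms with a common ancestor}
Fix $l\ge2$ and $N\ge0$. Call a pair of integers $(u,v)$ admissible if either $-l<u<0$ and $v=u+1$, or $0\le u\le v\le N$. Fix two admissible pairs and put
\[
\Phi_s=f_{s+v}-f_{s+u},\qquad\Psi_s=g_{s+v'}-g_{s+u'}.
\]
We regard each of these as a function on $\Omega\times\Omega$ by evaluating it along one of the two walks. The choices may differ for $\Phi$ and $\Psi$, but do not depend on $s$. The following estimate plays the role of the tangent martingale trick in \cite{Hy2} and \cite{Ma}, with bounds on marginals in place of pointwise bounds on kernels.

\begin{prop}\label{shift}
If $\nu_s$ are complex measures on bounded parts of $\Omega\times\Omega$ with $|\nu_s|\le\sigma_s$, then
\[
\Big|\sum_s\int_{\{\ell_s=l\}}\Phi_s\Psi_s\,d\nu_s\Big|\lesssim(l+N)\delta^{l/10}\BB.
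\]
\end{prop}
\begin{proof}
It suffices to obtain the bound $\delta^{l/10}\BB$ when $s$ runs through one residue class modulo $l+N$. The intervals $[s-l,s+N]$ are then consecutive blocks $[k_i,k_{i+1}]$ as in Section \ref{sec:mart}. By admissibility, $(Z_{s+u},Z_{s+v})$ is measurable with respect to $\F_j$ or $\G_j$, where $j=s-\lfloor l/2\rfloor$. So Lemma \ref{meet} applies to every function of this pair, and similarly for $(u',v')$. In case (S) the sum is therefore $\lesssim\delta^{l/10}\sum_s\|\Phi_s\|_2\|\Psi_s\|_2$, and Lemma \ref{square} gives the claim.

Consider case (V). Fix $s$ and put $k=s-l$. On $\{\ell_s=l\}$ the point $x$ is $k$-doubling. Let $c(x)$ be the first point of $\mathcal C_k$, in some enumeration, with $d(x,c(x))<8\delta^k$. Fix $c\in\mathcal C_k$ and put $z=(k,c,0)$. On $\{\ell_s=l,\ c(x)=c\}$ both walks belong, $\sigma_s$-almost everywhere, to
\[
Q=\{d(Z_{s+u},c)\le8\delta^k+34\delta^{k+1}\}\in\G_{k+1}.
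\]
On $Q$ we have $d(Z_{k+1},c)\le9\delta^k$. Lemma \ref{meet} and Lemma \ref{walk}(b) thus give, for each of the countably many values $e$ of $\Phi_s$,
\begin{align*}
\sigma_s(\ell_s=l,\ c(x)=c,\ \Phi_s=e)&\lesssim\delta^{l/10}\tmu(Q,\ \Phi_s=e)\\
&\lesssim\delta^{l/10}\tmu(Z_k=z,\ \Phi_s=e).
\end{align*}
The same holds for $\Psi_s$.

Let $\nu_{s,z}$ be the image under $(\Phi_s,\Psi_s)$ of $\nu_s$ restricted to $\{\ell_s=l,\ c(x)=c\}$. We have shown that, for a constant $\Theta\lesssim\delta^{l/10}$, the marginals of $|\nu_{s,z}|/(\Theta\tmu(Z_k=z))$ are dominated by the conditional laws of $\Phi_s$ and $\Psi_s$ given $Z_k=z$. Adding the product of the two deficits, divided by their common mass if this is not zero, we obtain a probability measure $P_{s,z}$ on $Y\times Y^*$ whose marginals are exactly these laws. Then
\[
d\nu_{s,z}=\Theta\,\tmu(Z_k=z)\,\gamma_{s,z}\,dP_{s,z},\qquad|\gamma_{s,z}|\le1.
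\]
For all other values $z$ of $Z_k$, let $P_{s,z}$ be the product of the conditional laws and $\gamma_{s,z}=0$.

Given $\zeta\in\Omega$, draw pairs $(U_s,V_s)$ independently from $P_{s,z}$ with $z=Z_{s-l}(\zeta)$, and put $\gamma_s=\gamma_{s,z}(U_s,V_s)$. Our sum equals
\[
\Theta\int\E\sum_s\gamma_sU_sV_s\,d\tmu=\Theta\int\E\Big(\sum_s\varepsilon_s\gamma_sU_s\Big)\Big(\sum_s\varepsilon_sV_s\Big)\,d\tmu.
\]
By the Markov property, $(U_s)_s$ has the law of the decoupled sequence in Lemma \ref{dec}(a), and so has $(V_s)_s$ with $g$ in place of $f$. H\"older's inequality, the contraction principle and that lemma give the bound $\Theta\BB$.
\end{proof}

\section{The paraproducts}
We need one paraproduct with symbol $H$, and another that starts afresh on each block of scales. Both estimates also hold with $(f,b_1,H^*)$ and $(g,b_2,H)$ interchanged.

\begin{prop}\label{para}
We have
\begin{equation}\label{para1}
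\Big|\sum_{j=s_0}^{s_1}\int Hb_2f_j\,dg_j\,d\tmu\Big|\lesssim\BB.
\end{equation}
If $k_0<\dots<k_r$ and the $\varphi^i$ are $\G_{k_0}$-measurable with $|\varphi^i|\le1$, then
\begin{equation}\label{para2}
\Big|\sum_i\sum_{k_i\le j<k_{i+1}}\int\varphi^ib_2(f_j-f_{k_i})\,dg_j\,d\tmu\Big|\lesssim\BB.
\end{equation}
\end{prop}
\begin{proof}
For bounded $\varphi$ put $\varphi_j=E_j(b_2\varphi)/E_jb_2$. If $U_j$ is bounded and $\F_j$-measurable, then by \eqref{cancel},
\begin{equation}\label{symbol}
\int\varphi b_2U_j\,dg_j\,d\tmu=\int b_2\,d\varphi_j\,U_j\,dg_j\,d\tmu.
\end{equation}

\emph{Case (S).} Suppose that $E_k|\varphi-E_k\varphi|^2\lesssim1$ for $k$ in an interval $I$. Lemma \ref{square}, applied to $\varphi-E_k\varphi$, gives $E_k\sum_{j\in I,\,j\ge k}|d\varphi_j|^2\lesssim1$. By \eqref{carl}, the sum of \eqref{symbol} over $I$ is
\[
\lesssim\big\|\max_{j\in I}|U_j|\big\|_2\Big(\sum_{j\in I}\|dg_j\|_2^2\Big)^{1/2}.
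\]
With Proposition \ref{JN} and Lemma \ref{square} this gives \eqref{para1}. On the $i$th block of \eqref{para2}, $U_j=f_j-f_{k_i}$ is the adapted martingale of $f_{k_{i+1}}-f_{k_i}$, so the first factor is $\lesssim\|f_{k_{i+1}}-f_{k_i}\|_2$. Sum over $i$ by Cauchy--Schwarz and Lemma \ref{square}.

\emph{Case (V).} Estimate \eqref{para2} follows from \eqref{symbol} by inserting random signs and using Lemma \ref{dec}(b) together with $\|\sum\varepsilon_j\,dg_j\|_{p'}\le\beta\|g\|_{p'}$.

For \eqref{para1} let $\varphi=H$. By Proposition \ref{JN} there is $C\lesssim1$ with $|d\varphi_j|^2\le C$ and $E_k\sum_{j=k}^{s_1}|d\varphi_j|^2\le C$. Random signs and the contraction principle give $|\sum_j\int d\varphi_j\,df_j\,dg_j\,d\tmu|\lesssim\BB$. It remains to bound
\[
\Pi=\sum_{j=s_0}^{s_1}\int d\varphi_j\,f_{j+1}\,dg_j\,d\tmu.
\]
Let $\tau_0=s_0$. Let $\tau_{i+1}$ be the first $k\in(\tau_i,s_1]$ with $\sum_{\tau_i\le j<k}|d\varphi_j|^2>2C$, and $s_1+1$ if there is none. The sets $S_i=\{\tau_i\le s_1\}$ decrease, and $E_{\tau_i}\chi_{S_{i+1}}\le1/2$. On $\{\tau_i\le j<\tau_{i+1}\}\in\F_j$ we have $f_{j+1}=E_{j+1}f_{\tau_{i+1}}$. Hence
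\[
\Pi=\sum_i\int_{S_i}f_{\tau_{i+1}}\sum_{\tau_i\le j<\tau_{i+1}}d\varphi_j\,dg_j\,d\tmu.
\]
Put $G=\E_\varepsilon|\sum_{j=s_0}^{s_1}\varepsilon_j\,dg_j|_{Y^*}$, so that $\|G\|_{p'}\le\beta\|g\|_{p'}$. For every unit vector $e\in Y$, Khintchine's inequality gives $(\sum_j|e\,dg_j|^2)^{1/2}\lesssim G$ pointwise. As $\sum_{\tau_i\le j<\tau_{i+1}}|d\varphi_j|^2\le3C$, the inner sum above has norm $\lesssim G$. Writing $M$ for Doob's maximal operator, we get
\begin{align*}
|\Pi|&\lesssim\int|f|_YG\,d\tmu+\sum_{i\ge1}\int_{S_i}E_{\tau_i}|f|_Y\,E_{\tau_i}G\,d\tmu\\
&\le\int|f|_YG\,d\tmu+2\sum_{i\ge1}\int_{S_i\setminus S_{i+1}}M|f|_Y\,MG\,d\tmu\lesssim pp'\beta\|f\|_p\|g\|_{p'}.
\end{align*}
Finally, $pp'\le4(\max(p,p')-1)\le4\beta$.
\end{proof}

\section{Decomposition of the operator}\label{sec:dec}
We now prove Proposition \ref{key}. On $\Omega\times\Omega$, a prime indicates evaluation along the second walk, and unprimed functions are evaluated along the first. Let
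\[
d\nu_s=K_s(x,y)b_2(x)b_1(y)\,d\Prob^s_{x,y}\,d\mu(x)\,d\mu(y).
\]
Then $|\nu_s|\lesssim\sigma_s$, the marginals of $\nu_s$ are $h_sb_2\tmu$ and $h_s^*b_1\tmu$, and
\[
\langle T_s(b_1f),b_2g\rangle=\int f'g\,d\nu_s.
\]
Every integrand below is bounded and supported in a set of finite $\sigma_s$-measure. We have
\begin{equation}\label{tele}
f'_{j+1}g_{j+1}-f'_jg_j=f_j\,dg_j+df'_j\,g'_j+R_j,
\end{equation}
where
\[
R_j=df'_j\,dg_j+(f'_j-f_j)\,dg_j+df'_j\,(g_j-g'_j).
\]
For $j<s$ we further write $R_j=df_j\,dg_j+\tilde R_j$, where
\[
\tilde R_j=(f'_{j+1}-f_{j+1})\,dg_j+df'_j\,(g_j-g'_j).
\]
Summing \eqref{tele} over $j\ge s_0$ gives $\sum_s\int f'g\,d\nu_s=I_1+\dots+I_5$, with
\begin{align*}
I_1&=\sum_{j=s_0}^{s_1}\int(Hb_2f_j\,dg_j+H^*b_1\,df_j\,g_j)\,d\tmu,\\
I_2&=\int Hb_2f_{s_0}g_{s_0}\,d\tmu+\sum_{j=s_0}^{s_1}\int H_{j+1}b_2\,df_j\,dg_j\,d\tmu,\\
I_3&=\sum_s\int(f'_{s_0}-f_{s_0})g_{s_0}\,d\nu_s,\\
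I_4&=\sum_s\sum_{s_0\le j<s}\int\tilde R_j\,d\nu_s,\qquad
I_5=\sum_s\sum_{j\ge s}\int R_j\,d\nu_s.
\end{align*}

\subsection{The first three terms}
The bound $|I_1|\lesssim\BB$ is \eqref{para1} and its symmetric version. In $I_2$ we may replace each $H_kb_2$ by $E_k(H_kb_2)$, which is bounded by Proposition \ref{JN}. Then $|I_2|\lesssim\BB$ follows from H\"older's inequality together with Lemma \ref{square} in case (S), and with random signs and the contraction principle in case (V).

The integrand in $I_3$ vanishes unless $\ell_s\ge s-s_0+2$. H\"older's inequality and Lemma \ref{meet} bound the $s$th term by a constant times $\delta^{(s-s_0)/10}\|f\|_p\|g\|_{p'}$. So $|I_3|\lesssim\BB$.

\subsection{Scales coarser than the kernel}
On $\{\ell_s=l\}$ the walks agree at all levels up to $s-l+1$. So $\tilde R_j=0$ there for $j\le s-l$, and
\begin{equation}\label{expand}
f'_k-f_k=\sum_{s-l<i<k}(df'_i-df_i),\qquad s-l<k\le s,
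\end{equation}
and likewise for $g$. The part of $I_4$ coming from $\{\ell_s=l\}$ thus consists of $\lesssim l^2$ sums of the form in Proposition \ref{shift} with $N=0$, indexed by $s-i$, $s-j$ and the choice of walks. The restriction $j\ge s_0$ only replaces some of the measures by zero. Hence
\[
|I_4|\lesssim\sum_{l\ge2}l^3\delta^{l/10}\BB\lesssim\BB.
\]

\subsection{Scales finer than the kernel}
For $N\in\{0,1,2,4,8,\dots\}$ put $N^+=\max(1,2N)$. Let $I_{5,N}$ be the part of $I_5$ where $k\le j<k^+$, with $k=s+N$ and $k^+=s+N^+$. Only the $s$ with $k\le s_1$ contribute.

In $I_{5,N}$ we may replace $K_s(x,y)$ by $K_s(x,y)-K_s(Z_k,Z'_k)$. Indeed, only levels $\ge s$ are involved, so the walks are independent and the underlying measure is $\tmu\times\tmu$. When multiplied by $K_s(Z_k,Z'_k)b_2(x)b_1(y)$, the first two terms of $R_j$ integrate to zero in the first variable by \eqref{cancel}, and the third does so in the second variable. By \eqref{Ks} the modified measure $\nu_{s,N}$ satisfies
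\[
|\nu_{s,N}|\lesssim\omega_N\sigma_s.
\]
Put $\Phi=f_{k^+}-f_k$ and $\Psi=g_{k^+}-g_k$. Summing \eqref{tele} over the block, we find
\begin{align*}
\sum_{k\le j<k^+}R_j&=\Phi'\Psi+(f'_k-f_k)\Psi+\Phi'(g_k-g'_k)\\
&\quad-\sum_{k\le j<k^+}(f_j-f_k)\,dg_j-\sum_{k\le j<k^+}df'_j\,(g'_j-g'_k).
\end{align*}

Consider the first line on $\{\ell_s=l\}$. Write
\[
f'_k-f_k=(f'_k-f'_s)-(f_k-f_s)+(f'_s-f_s),
\]
expand the last difference by \eqref{expand}, and do the same for $g$. We obtain $\lesssim l$ sums of the form in Proposition \ref{shift}, with $N^+$ in place of $N$. The first line therefore contributes at most a constant times
\[
\omega_N\sum_{l\ge2}l(l+N^+)\delta^{l/10}\BB\lesssim(N+1)\omega_N\BB.
\]

Each sum in the second line involves only one walk. On $\G_s$, the first marginal of $\nu_{s,N}$ is $\varphi^sb_2\tmu$, where
\[
\varphi^s(\zeta)=\int\big(K_s(x,y)-K_s(Z_k,Z'_k)\big)b_1(y)\,d\tmu(\zeta')
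\]
is $\G_k$-measurable and $|\varphi^s|\lesssim\omega_N$. The second marginal has the symmetric form. Split the values of $s$ into residue classes modulo $N^+-N$. In each class the blocks are consecutive, so \eqref{para2} and its symmetric version apply. The second line thus also contributes $\lesssim(N+1)\omega_N\BB$.

Since $\omega_N$ is non-increasing,
\[
|I_5|\lesssim\sum_{N\in\{0,1,2,4,\dots\}}(N+1)\omega_N\BB\lesssim\sum_{N=0}^\infty\omega_N\BB\lesssim\BB.
\]
This proves Proposition \ref{key}.

\section{Completion of the proof}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{trunc}]
By homogeneity assume \eqref{normal}. Given $\epsilon<r$, choose $s_0\le s_1$ with $\delta^{s_0+1}<r\le\delta^{s_0}$ and $\delta^{s_1+1}<\epsilon\le\delta^{s_1}$. The kernel of $T_{\epsilon,r}-\sum_sT_s$ is dominated by $|K|$ and supported where $d(x,y)$ is comparable to $\epsilon$ or to $r$. By \eqref{horm} and Schur's test this operator has norm $\lesssim1$ on every $L^p(\mu;Y)$. As $|b_i|\ge a$, case (S) of Proposition \ref{key} now gives $\|T_{\epsilon,r}\|_{2,\C}\lesssim1$.

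On a ball $B$ of radius $r$ we have $T_{\epsilon,r}1=T_{\epsilon,r}\chi_{2B}$, so $\int_B|T_{\epsilon,r}1|\,d\mu\lesssim\mu(2B)$. The same holds for the adjoint. Thus $\TT_2(K,1)+\TT_2(K^*,1)\lesssim1$. Case (V), applied to a constant multiple of $K$, gives $\|T_{\epsilon,r}\|_{p,Y}\lesssim\beta_{p,Y}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By homogeneity assume $[T]\le1$. Proposition \ref{testing} and Theorem \ref{trunc} give $\|T_{\epsilon,r}\|_{p,Y}\lesssim\beta_{p,Y}^2$ for all $p$ and $Y$. In particular, a subsequence of $T_{1/i,i}$ converges in the weak operator topology of the separable reflexive space $L^q(\mu)$ to an operator $\tilde T$. Testing on simple functions shows that $\|\tilde T\|_{p,Y}\lesssim\beta^2_{p,Y}$ for all $p$ and $Y$.

The operator $S=T-\tilde T$ is bounded on $L^q(\mu)$, and $\langle Sf,g\rangle=0$ when the supports of $f$ and $g$ are at a positive distance. If $Q$ is closed, the sets $\{d(\cdot,Q)>t\}$ increase to $X\setminus Q$ as $t\downarrow0$, so $\chi_QS\chi_{X\setminus Q}=\chi_{X\setminus Q}S\chi_Q=0$. Thus $S$ commutes with the indicators of closed sets, and then with those of all Borel sets. Since $\mu$ is $\sigma$-finite, $S=M_m$ with $\|m\|_\infty=\|S\|_{q,\C}$. This proves (1). Taking $b_1=b_2=1$ and using \eqref{converse} and $\|m\|_\infty\le\|T\|_{q,\C}+\|\tilde T\|_{q,\C}$, we also obtain (3).

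For (2) we must show that $\|m\|_\infty\lesssim_{N_X}1$. We differentiate along doubling balls, as in \cite{Hy1}. Put $F=mb_1b_2$. The weak boundedness property and the $L^2$ bound for $\tilde T$ give
\[
\Big|\int_BF\,d\mu\Big|\lesssim\mu(\kappa_1B)\quad\text{for all balls }B.
\]
The weak type bound for $\tilde M$ and the density of continuous functions in $L^1(\mu)$ give, for almost every $x$,
\[
\int_{B(x,r)}|F-F(x)|\,d\mu=o\big(\mu(B(x,5r))\big),\qquad r\to0.
\]
Therefore, almost everywhere,
\begin{equation}\label{mbound}
|m(x)|\lesssim\liminf_{r\to0}\frac{\mu(B(x,\kappa_1r))}{\mu(B(x,r))}.
\end{equation}

Now let $X$ be geometrically doubling and put $n_X=\log_2N_X$. A fixed ball $B$ is covered by $O(r^{-n_X})$ balls of radius $r/2$, so $\int_Br^{n_X}\mu(B(x,r))^{-1}\,d\mu(x)$ stays bounded as $r\to0$. By Fatou's lemma, for almost every $x$ the integrand does not tend to infinity along $r=\kappa_1^{-i}$. For such $x$ the lower limit in \eqref{mbound} is at most $2\kappa_1^{n_X}$, since otherwise the integrand would eventually at least double with each increase of $i$. This proves (2).
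\end{proof}

\end{document}
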